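# A simple proof of the approximate Győri–Lovász theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected partition splits the vertex set of a graph into parts that each induce a connected subgraph. Consider a $k$-connected vertex-weighted graph and targets $w_1,\dots,w_k$ that add up to its total weight, none smaller than the weight of a vertex. Borndörfer, Casel, Issac, Niklanovits, Schwartz and Zeif compute, in time $O(k|V|^2|E|)$, a connected partition with $\frac13w_i\le w(T_i)\le\max\{r,3\}\,w_i$, where $r$ is the ratio of the largest target to the smallest. We give a short, self-contained proof of a stronger statement: the bounds $\frac13w_i\le w(T_i)\le 3w_i$ can be achieved in time $O(k|E|)$, whatever the value of $r$. The parts are cut off during one graph search, and an assigned vertex is never moved again. If only the lower or only the upper bound is required, the same idea gives the optimal factor $2$ in linear time.

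## 1 Introduction

Dividing a network among a fixed number of agents, each of whom needs a contiguous region, is a common task in districting, robotics and parallel computing. Its graph model is a *connected $k$-partition*: a partition $T_1,\dots,T_k$ of the vertex set into nonempty sets that induce connected subgraphs. In $k$-connected graphs the sizes of the parts can be prescribed freely.

**Theorem 1 (Győri [7], Lovász [12]).** *Let $G=(V,E)$ be $k$-connected, let $t_1,\dots,t_k$ be distinct vertices, and let $n_1,\dots,n_k$ be positive integers with sum $|V|$. Then $G$ has a connected $k$-partition with $t_i\in T_i$ and $|T_i|=n_i$ for all $i$.*

We study the approximate version of this Győri–Lovász (GL) theorem, with vertex weights and without terminals. A *GL instance* consists of a $k$-connected graph $G=(V,E,w)$ with positive integer vertex weights, and of integer *targets* $w_1,\dots,w_k$ satisfying
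$$\sum_{i=1}^k w_i=w(V)\qquad\text{and}\qquad \min_i w_i\ \ge\ \max_{v\in V}w(v).$$
The main result of Borndörfer et al. is the following.

**Theorem 2 ([1]).** *Given a GL instance, let $r=\max_i w_i/\min_i w_i$. In time $O(k|V|^2|E|)$ one can compute a connected $k$-partition with $\frac13w_i\le w(T_i)\le\max\{r,3\}\,w_i$ for all $i$. In the same time one can compute a connected $k$-partition with $w(T_i)\le 3w_i$ for all $i$.*

The proof in [1] rests on a lemma from [2], which either splits a connected set into two heavy halves or finds a cut vertex that prevents this. A first algorithm grows, splits and shrinks parts until it has a packing. A second algorithm turns the packing into a partition by passing vertex sets along paths in an auxiliary graph.

Our proof needs none of these three ingredients. It starts from one observation: if a depth-first search (DFS) cuts off a part as soon as that part is heavy enough, then *at most one vertex of the part has an unvisited neighbor*. Fewer than $k$ such vertices cannot disconnect $G$, so the remaining graph stays connected and no repair is needed. For a bound on one side, this is nearly the whole proof.

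**Theorem 3.** *Given a GL instance, one can compute in time $O(|E|)$ a connected $k$-partition with $w(T_i)\ge\frac12w_i$ for all $i$, and also one with $w(T_i)\le 2w_i$ for all $i$.*

To bound both sides at once, we let the cutting threshold depend on the weight that is left. This gives our main theorem, which implies both statements of Theorem 2.

**Theorem 4.** *Given a GL instance, one can compute in time $O(k|E|)$ a connected $k$-partition with $\frac13w_i\le w(T_i)\le 3w_i$ for all $i$.*

Taking the targets as equal as possible gives the balanced case, which [1] obtains in time $O(k|V|^2|E|)$.

**Corollary 5.** *If $G$ is $k$-connected and $w(V)\ge k\max_v w(v)$, then a connected $k$-partition with $\frac13\lfloor w(V)/k\rfloor\le w(T_i)\le 3\lceil w(V)/k\rceil$ for all $i$ can be computed in time $O(k|E|)$.*

The proof of Theorem 4 consists of Lemma 6 and Section 3.2. It uses neither Theorem 3 nor any cited result. The results of [1] on $c$-claw-free graphs are a separate matter and are not treated here.

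### 1.1 Related work

Weighted forms of Theorem 1, with an additive error of the largest vertex weight $w_{\max}$, are due to Chen et al. [5], Chandran et al. [4] and Hoyer [9]. For a long time, polynomial algorithms were available only for $k\le4$ (see [9]) or under extra assumptions, such as chordality [3] or the presence of $k$ disjoint connected dominating sets [13].

Hajiaghayi et al. [8] recently gave a polynomial algorithm for Theorem 1 in general, and for the weighted upper bound of [5]. Their method handles terminals and directed graphs, which ours does not. It maintains an assignment condition defined through flows and matchings. On GL instances an additive error of $w_{\max}$ implies the upper bound $2w_i$, so for that bound our contribution is the short proof and the linear time. An additive error of $w_{\max}$ gives no constant-factor lower bound when $w_i$ is close to $w_{\max}$.

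Several ideas below have earlier sources.

- Bottom-up cutting of a tree at a weight threshold is classical [11, 14], and [1] applies it to DFS trees of claw-free graphs.
- That a DFS leaves no edge between finished and unvisited vertices is a standard proof tool; see Krivelevich and Sudakov [10] and, for the algorithm itself, [6].
- From [1] we take the use of $k$-connectivity against one special vertex per part, and the use of single vertices as parts. There the special vertex is a cut vertex that has to be found and maintained. Here the search supplies it.
- Steering each part by the error accumulated so far also occurs in the algorithm for weighted chordal graphs in [3].

## 2 Preliminaries

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A graph is *$k$-connected* if it has more than $k$ vertices and remains connected after deleting any set of fewer than $k$ vertices. For $X\subseteq V$, let $w(X)$ be its total weight and $N(X)$ the set of vertices outside $X$ with a neighbor in $X$. We call $X$ *connected* if $G[X]$ is connected. A path is identified with its vertex set where convenient, and its last vertex is its *tip*.

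From now on we fix a GL instance and number the targets so that
$$w_1\ge w_2\ge\dots\ge w_k.$$
Sorting takes time $O(|E|)$, since $|E|\ge k^2/2$. Arithmetic operations on weights have unit cost.

## 3 Approximate GL Partitions of $k$-connected Graphs

Both algorithms maintain the same structure. A *search state* $(R,P,Z)$ consists of a set $R\subseteq V$, a possibly empty path $P$ in $G[R]$, and a set $Z\subseteq V\setminus R$ such that
$$N(R\setminus P)\subseteq P\cup Z. \tag{1}$$
Think of $P$ as the DFS stack, of $R\setminus P$ as the unvisited vertices, and of $Z$ as the vertices that the search left early. The components of $G[R\setminus P]$ are called *pieces*.

Condition (1) is clearly preserved by the following operations:

- appending a vertex of $R\setminus P$ to $P$;
- deleting a whole piece from $R$;
- deleting the tip $v$ from $P$ and $R$, provided that $v$ is adjacent to no piece or $v$ is added to $Z$.

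**Lemma 6.** *If $(R,P,Z)$ is a search state with $R\ne\varnothing$ and $|Z|<k$, then $R$ is connected.*

*Proof.* This is clear if every piece has a neighbor on $P$. Otherwise some piece $Q$ has $N(Q)\subseteq Z$, by (1). Since $G-Z$ is connected, $Q=V\setminus Z\supseteq R$, so $R=Q$. ∎

### 3.1 One-side Bounded Partition

The following algorithm has a parameter $\alpha\in\{\frac12,1\}$. Each vertex $v$ on $P$ carries a *bag* $B_v$, which is set to $\{v\}$ when $v$ enters $P$.

**Algorithm `BoundedSearch`.** Start with the state $(V,\varnothing,\varnothing)$ and $i=k$. While $i\ge2$ and $R\neq\varnothing$, apply the first rule that fits, where $v$ denotes the tip.

1. If $P$ is empty, start it at any vertex of $R$.
2. If $w(B_v)\ge\alpha w_i$, set $T_i=B_v$, delete $v$ from $P$ and $R$, add $v$ to $Z$, and decrease $i$ by one.
3. If $v$ has a neighbor in $R\setminus P$, append that neighbor to $P$.
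4. If $v$ has a predecessor $u$ on $P$, delete $v$ from $P$ and $R$, and merge $B_v$ into $B_u$.
5. Otherwise, leave the loop.

Finally, let $T_i$ be the set $W$ of all vertices not yet in a part.

*Proof of Theorem 3.* The rules maintain a search state with $|Z|=k-i<k$. Bags are connected, and $W$ is the union of $R$ and the current bags. So $W$ is connected or empty by Lemma 6. If Rule 5 applies, Lemma 6 gives $R=\{v\}$, and hence $w(W)=w(B_v)<\alpha w_i$.

The threshold $\alpha w_i$ never decreases, so every bag other than that of the tip weighs less than $\alpha w_i$. A part created by Rule 2 is therefore a single vertex or the union of two such light bags. Hence $\alpha w_i\le w(T_i)\le2\alpha w_i$.

For $\alpha=\frac12$, this gives $w(W)\ge w_1+\dots+w_i$ throughout. So the loop ends only when $i=1$, and $w(T_1)\ge w_1$. This proves the lower-bound version.

For $\alpha=1$, the loop ends with $W=\varnothing$, or with $w(W)<w_i$, or with $i=1$ and $w(W)\le w_1$. So every part meets its upper bound, but some parts may be empty or undefined. Fill each of these with one vertex, removed as a leaf from a spanning tree of a part with at least two vertices. This is possible since $|V|>k$, and a single vertex exceeds no target.

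With bags stored as linked lists, the running time is that of a DFS. ∎

Neither constant can be improved for general $k$. In $K_{2k-1}$ with vertex weights $k$ and targets $2k-1$, some part has only one vertex. In $K_{k+1}$ with vertex weights $k$ and targets $k+1$, some part has two. The resulting ratios $\frac{k}{2k-1}$ and $\frac{2k}{k+1}$ tend to $\frac12$ and $2$.

### 3.2 Both-side Bounded Partition

For Theorem 4 the threshold $\lambda$ must be free to move both up and down. We therefore leave no bags on the path, and we extend the path only into heavy pieces.

Call a piece *heavy* if it weighs at least $\lambda$. Call it *exposed* if it is adjacent to the tip. When $P$ is empty, every piece counts as exposed. The search alternates between two routines.

**Routine `Advance`$(\lambda)$.** While some exposed piece is heavy, append to $P$ a vertex of that piece adjacent to the tip (any vertex of the piece if $P$ is empty).

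**Routine `Collect`$(\lambda)$.** Set $X=\varnothing$. While $w(X)<\lambda$, the path $P$ is nonempty, and no exposed piece is heavy:

1. Delete the tip $v$ from $P$ and move it from $R$ to $X$.
2. Move the pieces adjacent to $v$ from $R$ to $X$, one at a time, for as long as $w(X)<\lambda$.
3. If $w(X)\ge\lambda$, add $v$ to $Z$.

Return $X$.

Both routines preserve (1). Indeed, when `Collect` deletes $v$, either it also deletes all pieces adjacent to $v$ or it adds $v$ to $Z$. A call of `Collect` adds at most one vertex to $Z$.

**Lemma 7.** *Let $(R,P,Z)$ be a search state with $|Z|<k$. Let $0<\lambda\le w(R)$, let every vertex of $R$ weigh at most $M$, and let $X$ be the set returned by* `Collect`$(\lambda)$.

*(a) We have $w(X)<\lambda+\max\{\lambda,M\}$. If $X\neq\varnothing$, then $X$ is connected, contains the old tip, and is adjacent to the new tip if there is one.*

*(b) If $w(X)<\lambda$, then $Z$ is unchanged, and running* `Advance`$(\lambda)$ *and then* `Collect`$(\lambda)$ *returns a set $Y$ with $\lambda\le w(Y)\le\max\{2\lambda,M\}$.*

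*Proof.* (a) The set $X$ consists of a final segment of the old path and of pieces adjacent to that segment. It grows only while its weight is below $\lambda$, each time by one vertex or by one piece that is not heavy.

(b) Step 3 added nothing to $Z$. The loop ended because an exposed piece is heavy or because $P$ is empty. In the second case, by (1), no edge joins $X$ to the new set $R$. The old set $R$ is connected by Lemma 6 and weighs more than $X$. So $X=\varnothing$, and $R$ itself is a heavy exposed piece.

In both cases `Advance` appends at least one vertex. Let $u$ be the last one, taken from the heavy piece $Q$. The exposed pieces are now the components of $G[Q]-u$, and none of them is heavy. Together with $u$ they weigh $w(Q)\ge\lambda$, so `Collect` reaches weight $\lambda$ in its first iteration. Either $Y=\{u\}$, or $Y$ was completed by a piece that is not heavy, in which case $w(Y)<2\lambda$. ∎

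It remains to choose the thresholds. We first make $T_k,\dots,T_{\ell+1}$ single vertices, for a suitable $\ell$. We then cut off $T_2,\dots,T_\ell$ in this order, and what remains is $T_1$. With $M$ bounding the remaining vertex weights, we keep the weight left after cutting off $T_i$ between
$$L_i=\frac{w_1}{3}+\sum_{j=i+1}^{\ell}\max\Big\{w_j,\ \frac{w_j}{3}+M\Big\}\qquad\text{and}\qquad U_i=3w_1+\frac43\sum_{j=i+1}^{\ell}w_j .$$
Here $L_i$ is enough weight to finish with the small thresholds $w_j/3$, and $U_i$ is little enough to finish with the large thresholds $4w_j/3$. Since $M\le w_j$ for all $j$,
$$L_i+\tfrac83w_1\le U_i. \tag{2}$$

**Algorithm `DoubleBoundedSearch`.**

1. Start with the state $(V,\varnothing,\varnothing)$ and $\ell=k$. During this step, $M$ is the largest vertex weight in the current set $R$. While $w(R)<L_1$, move a heaviest vertex $v$ from $R$ to $Z$, set $T_\ell=\{v\}$, and decrease $\ell$ by one. After this step, $\ell$ and $M$ stay fixed.
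2. For $i=2,\dots,\ell$, perform *round $i$*. Set
$$B=w(R)-L_i,\qquad \lambda=\min\Big\{\frac43w_i,\ \frac B3,\ B-M\Big\},$$
   and let $X$ be the result of `Collect`$(\lambda)$.
   - 2.1. If $w(X)\ge\lambda$, set $T_i=X$.
   - 2.2. Otherwise, if $X\ne\varnothing$ and $w(T_{i-1})+w(X)>3w_{i-1}$, set $T_i=X$.
   - 2.3. Otherwise, add the vertices of $X$ (if any) to $T_{i-1}$, run `Advance`$(\lambda)$, and let $T_i$ be the result of `Collect`$(\lambda)$.
3. Set $T_1=R$.

The path is empty at the start of round $2$. So $X\ne\varnothing$ implies $i\ge3$, and $T_{i-1}$ is defined whenever it is used. Let $\rho_1$ be the weight of $R$ after Step 1, and let $\rho_i$ be its weight after round $i$.

**Lemma 8.** *Step 1 ends in a search state with $\ell\ge1$, $|Z|=k-\ell$ and $L_1\le\rho_1\le U_1$. Moreover, $\frac23w_j<w(T_j)\le w_j$ for all $j>\ell$.*

*Proof.* Condition (1) holds because $R=V\setminus Z$. No vertex exceeds a target, so $w(R)\ge w_1+\dots+w_\ell$ throughout. Hence $w(R)<L_1$ is possible only if $w_j/3+M>w_j$ for some $j$ with $2\le j\le\ell$. In that case $\ell\ge2$, and the chosen vertex has weight $M>\frac23w_j\ge\frac23w_\ell$.

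Initially $w(R)\le U_1$. By (2), each iteration starts with $w(R)<U_1-\frac83w_1$, and it lowers $U_1$ by only $\frac43w_\ell$. So $w(R)\le U_1$ is preserved. The bound $\rho_1\ge L_1$ is the stopping condition. ∎

**Lemma 9.** *After round $i$, the following hold.*

*(i) The sets $T_2,\dots,T_i$ are connected, and $\frac13w_j\le w(T_j)\le3w_j$ for $2\le j\le i$.*

*(ii) We have $w(T_i)\le\frac83w_i$, and $T_i$ is adjacent to the tip if there is one.*

*(iii) We have $L_i\le\rho_i\le U_i$.*

*Proof.* We use induction on $i$, with Lemma 8 supplying (iii) for $i=1$. From $\rho_{i-1}\ge L_{i-1}$ we get $B\ge\max\{w_i,\ w_i/3+M\}$, and therefore
$$\tfrac13w_i\le\lambda\le\tfrac43w_i\qquad\text{and}\qquad\lambda\le B\le w(R).$$
Each earlier round added at most one vertex to $Z$, by Lemma 7(b). So $|Z|<k$, and Lemma 7 applies.

*Parts.* By Lemma 7, the set $T_i$ is connected, is adjacent to the tip if there is one, and weighs at most $\lambda+\max\{\lambda,M\}\le\frac83w_i$. This proves (ii).

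In Steps 2.1 and 2.3 we have $w(T_i)\ge\lambda\ge\frac13w_i$. In Step 2.2, statement (ii) for round $i-1$ gives
$$w(T_i)>3w_{i-1}-\tfrac83w_{i-1}\ge\tfrac13w_i.$$
An older part changes only if Step 2.3 adds a nonempty set $X$ to $T_{i-1}$. This set is connected and contains the old tip, which is adjacent to $T_{i-1}$. So $T_{i-1}\cup X$ is connected. It weighs at most $3w_{i-1}$ because Step 2.2 did not apply. This proves (i).

*Lower bound on $\rho_i$.* By Lemma 7, the round removes from $R$ a weight of at most
$$\lambda+\max\{2\lambda,M\}=\max\{3\lambda,\ \lambda+M\}\le B.$$
Hence $\rho_i\ge\rho_{i-1}-B=L_i$.

*Upper bound on $\rho_i$.* In Steps 2.1 and 2.3 the round removes weight at least $\lambda$. If $\lambda=\frac43w_i$, then $\rho_i\le U_{i-1}-\frac43w_i=U_i$. Otherwise $B-\lambda$ equals $2\lambda$ or $M$, and both are at most $\frac83w_1$. Then (2) gives
$$\rho_i\le\rho_{i-1}-\lambda=L_i+(B-\lambda)\le U_i.$$
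In Step 2.2, rounds $i-1$ and $i$ together remove weight more than $3w_{i-1}\ge\frac43(w_{i-1}+w_i)$. Hence
$$\rho_i\le U_{i-2}-\tfrac43(w_{i-1}+w_i)=U_i.$$
This proves (iii). ∎

*Proof of Theorem 4.* Every vertex is assigned to exactly one part. By Lemmas 8 and 9, the parts $T_2,\dots,T_k$ are connected and satisfy the required bounds. The last part satisfies
$$\tfrac13w_1=L_\ell\le w(T_1)\le U_\ell=3w_1.$$
It is connected by Lemma 6, since at the end $|Z|\le(k-\ell)+(\ell-1)<k$.

**Running time.** Step 1 has fewer than $k$ iterations, each taking time $O(|V|)$. Step 2 makes $O(k)$ calls of the two routines, so it suffices to run each call in time $O(|E|)$.

For `Collect`, compute the pieces and their weights once. During the call, pieces can disappear but do not otherwise change. The adjacency list of each tip is scanned at most twice.

For `Advance`, compute a DFS tree of the first heavy piece entered, rooted at the entry vertex, together with all subtree weights. Every edge of this piece joins an ancestor to a descendant. So once $P$ has been extended along the tree to a vertex $u$, the exposed pieces are exactly the subtrees of the children of $u$. The routine can thus walk down the tree until no child has a heavy subtree.

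The total time is $O(k|E|)$. ∎
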